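# Directed Propagators and the Chiral Fermion Determinant in Every Even Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract**

In Ichinose's domain wall regularization the extra coordinate is an inverse temperature, and the "Feynman path" is meant to produce the chiral determinant. We sum its perturbation series and evaluate its chiral anomaly for non-Abelian fields on any closed spin manifold of dimension $2n$. The result is the Atiyah–Singer density with the field strength replaced by $dA/2$. This proves the rule $(1/2)^n$, which had been inferred from two- and four-dimensional QED. It also shows that for $n\ge2$ the prescription does not describe a chiral fermion. The corresponding rule for the Weyl anomaly is false. We then repair the prescription by multiplying its vertex by $1+\gamma_5$. The resulting determinant is an entire function of the gauge field and tends to the Weyl determinant up to local terms. On a flat torus of any even dimension, its phase has exactly the consistent non-Abelian anomaly.

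PACS: 11.30.Rd, 11.10.Kk, 11.10.Gh

## 1 Introduction

The Weyl operator maps spinors of one chirality to spinors of the other. Its determinant is therefore not a product of eigenvalues, and every definition of it needs some additional structure. An extra dimension supplies this structure in the domain wall construction [4] and in the overlap formalism [5]. In the continuum one may instead multiply by a free Weyl operator [6], or express the phase by an $\eta$-invariant [7]. The consistent anomaly is known in all even dimensions from the descent equations [8], from heat kernels [9] and from the pseudodifferential calculus [10].

Ichinose [1] proposed a continuum domain wall regularization in which the extra coordinate $t$ is an inverse temperature and propagation has a fixed direction. On his Feynman path, positive energy states move only forward and negative energy states only backward. He found half of the Adler–Bell–Jackiw anomaly in two-dimensional QED and concluded that this path computes the chiral determinant. Four-dimensional QED and the two-dimensional chiral theory were treated in [2]. From such examples it was inferred in [3] that, in dimension $2n$, the Feynman path gives $(1/2)^n$ times the usual value of both the chiral and the Weyl anomaly.

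These calculations stop at low orders in two and four dimensions. They leave open whether the rule holds in general. They also leave open whether a directed prescription can define a chiral determinant at all, since the Abelian consistent anomaly carries the factor $1/(n+1)$ and not $(1/2)^n$. We settle both questions. Our results are the following.

1. The Feynman path series sums to $e^{-tK}$, with $K$ an explicit first-order elliptic operator. No restriction on the loop momentum is needed.
2. On every closed spin manifold, its chiral anomaly is the index density with $F$ replaced by $dA/2$, eq. (4.5). This proves the chiral rule of [3] and extends it to non-Abelian and gravitational fields. For $n\ge2$ this anomaly violates the Wess–Zumino condition.
3. Its Weyl anomaly is not gauge invariant in any even dimension, eqs. (5.1)–(5.3). In four dimensions the $F^2$ term is $5/16$ of the usual one.
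4. Among the vertices $\gamma_\mu A_\mu(1+c\gamma_5)$, exactly $c=\pm1$ give a gauge invariant Weyl anomaly. For $c=1$ the Feynman path defines the Weyl determinant for gauge fields of any strength, eqs. (3.7)–(3.9).
5. On the flat torus, the phase of this determinant has exactly the anomaly of the descent equations, with no counterterm, eq. (4.13).

Sec. 2 collects the known results that we use. Sec. 3 constructs the determinant in three stages. The chiral anomaly is computed in Sec. 4 and the Weyl anomaly in Sec. 5. Sec. 6 contains concluding remarks.

## 2 Heat-Kernel Approach

Let $X$ be a closed Riemannian spin manifold of dimension $2n$, with spinor bundle $S=S^+\oplus S^-$. The gamma matrices are Hermitian and $\gamma_5=i^n\gamma_1\cdots\gamma_{2n}$, so that ${\rm tr}\,\gamma_5\gamma_1\cdots\gamma_{2n}=(-2i)^n$.

The fermion is a section of $S\otimes W\otimes\mathbb C^N$. Here $W$ is a Hermitian bundle, possibly trivial, with a fixed connection of curvature $iF_W$. The gauge field $A$ is a smooth one-form with values in the Hermitian $N\times N$ matrices, and $\alpha$ is a smooth function with such values. We write
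$$
D_0=-i\gamma_\mu\nabla_\mu,\qquad V=\gamma_\mu A_\mu,\qquad D=D_0+V,\qquad F=dA+iA^2,
$$
$$
\Delta=D_0^2+M^2,\qquad E=\Delta^{1/2}. \tag{2.1}
$$
We assume that $E$ is invertible, which is automatic for $M>0$. The ordinary chiral anomaly is
$$
\lim_{t\to+0}{\rm Tr}\,\gamma_5\alpha\,e^{-tD^2}=\int_X I\wedge{\rm tr}\big(\alpha\,e^{F/2\pi}\big),\qquad I=\hat A(X)\,{\rm tr}\,e^{F_W/2\pi}. \tag{2.2}
$$

**(i) First-order operators** [11, 12, 13]

Let $K=E+L$, where $L$ is a classical pseudodifferential operator of order zero. For a bundle endomorphism $B$,
$$
{\rm Tr}\,Be^{-tK}=\sum_{j=0}^{2n}a_j(B)\,t^{j-2n}+O(t\ln t), \tag{2.3}
$$
and the $a_j$ are integrals of local densities. For $j<2n$, $a_j$ is the residue of $\Gamma(z)\,{\rm Tr}\,BK^{-z}$ at $z=2n-j$. The constant term is
$$
a_{2n}(B)={\rm Tr}\,BK^{-z}\big|_{z=0}=-{\rm res}(B\ln K),\qquad
{\rm res}\,T=\frac1{(2\pi)^{2n}}\int_X\int_{|k|=1}{\rm tr}\,\sigma_{-2n}(T). \tag{2.4}
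$$
Here $\sigma_{-2n}$ is the part of the symbol of degree $-2n$. If $K$ has eigenvalues with non-positive real part, we first move them by a smoothing operator of finite rank. This changes (2.3) only by $O(t)$.

On classical operators ${\rm res}$ is a trace, and it equals the residue of ${\rm Tr}\,TK^{-z}$ at $z=0$. Differentiating ${\rm Tr}\,K^{-z}$ therefore gives
$$
\delta a_{2n}(1)=-{\rm res}(K^{-1}\delta K). \tag{2.5}
$$
Inside a residue, an inverse means a parametrix.

The zeta determinant is multiplicative up to local terms. That is, for invertible elliptic $P,P'$ with positive scalar principal symbols, $\det_\zeta(PP')/(\det_\zeta P\det_\zeta P')$ is the exponential of the integral of a density built from finitely many terms of the symbols.

**(ii) Getzler order** [14]

Give order one to $\gamma_\mu$ and $\nabla_\mu$, and order zero to coefficients that act trivially on $S$. The *model* of a differential operator at a point is its top-order part, with coefficients frozen and with
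$$
\gamma_\mu\to\theta_\mu=dx^\mu,\qquad -i\nabla_\mu\to\pi_\mu=-i\big(\partial_\mu-\tfrac14R_{\mu\nu}x_\nu\big).
$$
Here $R_{\mu\nu}$ is the curvature two-form. The model of a product is the product of the models. The operator $\Delta$ has order two, and its model $\pi^2-iF_W$ has the fundamental solution
$$
h_t(x)=\frac1{(4\pi t)^n}\,{\det}^{1/2}\!\Big(\frac{tR/2}{\sinh tR/2}\Big)\exp\Big(-\frac1{4t}\,x\cdot\frac{tR}2\coth\frac{tR}2\,x+itF_W\Big).
$$
If $P$ has order at most $m$ and model $P_m$ (zero when the order is lower), then
$$
{\rm Tr}\,\gamma_5Pe^{-t\Delta}=C(P)\,t^{-m/2}+O(t^{(1-m)/2}),\qquad C(P)=(-2i)^n\int_X{\rm tr}\,(P_mh_1)(0). \tag{2.6}
$$
For $m>0$, the Mellin transform of (2.6) reads
$$
{\rm Tr}\,\gamma_5PE^{-z-m}=\frac{2\,C(P)}{\Gamma(m/2)\,z}+(\text{holomorphic for }{\rm Re}\,z>-1). \tag{2.7}
$$
Let $\mathcal D=\theta_\mu\pi_\mu$ be the model of $D_0$. The Bianchi identity $\theta_\mu R_{\mu\nu}=0$ gives
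$$
[\mathcal D,\pi_\nu]=0,\qquad \mathcal D^2=0,\qquad (\mathcal D\pi_\nu h_1)(0)=\tfrac12\theta_\nu\,h_1(0). \tag{2.8}
$$

**(iii) Commutator expansion** [15]

Put $P^{(0)}=P$ and $P^{(j+1)}=[\Delta,P^{(j)}]$. For powers and resolvents of $E$, regarded as functions $f$ of $\Delta$,
$$
f(\Delta)P\sim\sum_{j\ge0}\frac1{j!}P^{(j)}f^{(j)}(\Delta). \tag{2.9}
$$
Each step in $j$ lowers the ordinary order by at least one. It does not raise the Getzler order, when $E$ is counted with order one.

## 3 Chiral Fermion Determinant

We consider the family of vertices
$$
V_c=V(1+c\gamma_5),\qquad c\in\mathbb R. \tag{3.1}
$$
The prescription of [1] is the case $c=0$.

**(1) First Stage: summation of the series**

The Hamiltonian of the $1+2n$ dimensional Dirac equation is $H=H_0-i\gamma_5V_c$, where $H_0=\gamma_5(M-iD_0)$. Since $H_0^2=E^2$, the free energy projectors are $\Pi_\pm=\frac12(1\pm H_0E^{-1})$.

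In flat space, and up to the immaterial sign of $\gamma_\mu$, the matrices $\Omega_\pm$ of [1] are $\pm\Pi_\pm\gamma_5$. Write the retarded and advanced Feynman path solutions of [1] as $G_\pm=\mp i\,u_\pm\gamma_5$. After the Wick rotations $X^0=\mp it$, their defining equations become
$$
u_\pm(t)=\Pi_\pm e^{-tE}\mp\int_0^t ds\;\Pi_\pm e^{-(t-s)E}(H-H_0)\,u_\pm(s). \tag{3.2}
$$
We take (3.2) as the definition on a general $X$. Because $H-H_0$ is bounded, the iteration converges in norm, and its sum is $u_\pm=\exp(\mp t\,\Pi_\pm H\Pi_\pm)\Pi_\pm$. Hence
$$
i(G_+-G_-)=e^{-tK}\gamma_5,\qquad K=\Pi_+H\Pi_+-\Pi_-H\Pi_-=\tfrac12\{H_0E^{-1},H\}. \tag{3.3}
$$
For $c=0$ the two blocks of $K$ are no-pair operators of the type introduced by Brown and Ravenhall [16]. Since $\gamma_5$ anticommutes with $D_0$ and $V_c$,
$$
K=E+\tfrac12\{D_0E^{-1},V_c\}-\tfrac{iM}2[E^{-1},V_c]. \tag{3.4}
$$
The Fujikawa Jacobians [17], as regularized in [1, 2], are thus determined by the convergent traces ${\rm Tr}\,\gamma_5\alpha\,e^{-tK}$ (chiral) and ${\rm Tr}\,\alpha\,e^{-tK}$ (Weyl).

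**(2) Second Stage: the determinant at finite cut-off**

As in [1], the determinant is taken at $M=0$. For the rest of this section we assume that $D_0$ is invertible, as it is on an antiperiodic torus. Put $\epsilon=D_0/|D_0|$, $u=(1+c)/2$ and $v=(1-c)/2$. Then $K$ commutes with $\gamma_5$, and its restrictions to $S^\pm$ are
$$
K_+=E+u\,\epsilon V+v\,V\epsilon,\qquad K_-=\epsilon K_+\epsilon. \tag{3.5}
$$
In [1] the two domains enter $\ln Z$ with weights $\frac12(1\pm i\gamma_5)$. At $M=0$ the matrix $\gamma_5$ exchanges $\Pi_+$ and $\Pi_-$, so ${\rm Tr}\,\gamma_5u_\pm=0$. With a cut-off $\tau>0$ we therefore set
$$
\ln Z_\tau[A]=-\frac12\int_\tau^\infty\frac{dt}t\,{\rm Tr}\,(u_++u_-)=-\int_\tau^\infty\frac{dt}t\,{\rm Tr}\,e^{-tK_+}. \tag{3.6}
$$

The integral converges for weak fields, but it can diverge for strong ones. To continue it, note that
$$
\phi(z)=\exp\Big(-\int_1^\infty e^{-sz}\frac{ds}s\Big)=z\exp\Big(\gamma_E+\int_0^z\frac{e^{-s}-1}s\,ds\Big)
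$$
is entire and vanishes only at $z=0$. Here $\gamma_E$ is Euler's constant. Define
$$
Z_\tau[A]=\det\phi(\tau K_+). \tag{3.7}
$$

This is a Fredholm determinant. To see it, let $\|K_+-E\|<r$, and take the contour at distance $r+1$ from $[0,\infty)$. On this contour $\|(\lambda-K_+)^{-1}\|\le1$, and $\phi(\tau\lambda)-1$ decays exponentially. Hence
$$
\phi(\tau K_+)-1=(K_++r+2)^{-2n-1}\oint\frac{d\lambda}{2\pi i}\,(\lambda+r+2)^{2n+1}\,\frac{\phi(\tau\lambda)-1}{\lambda-K_+}.
$$
The first factor is of trace class and the second is bounded. Both are holomorphic in $A$, which may here be any bounded complex field. So $Z_\tau$ is an entire function of $A$. By Lidskii's theorem it equals $\prod_j\phi(\tau\lambda_j)$, taken over the eigenvalues of $K_+$, and so it agrees with (3.6) for weak fields.

For $c=0$ the operator $K_+$ is self-adjoint. Then $Z_\tau$ is real and cannot carry the phase of a chiral determinant. For $c=1$ we have
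$$
K_+=\epsilon D|_{S^+},\qquad K_-=D\epsilon|_{S^-}. \tag{3.8}
$$
In this case $Z_\tau[A]$ vanishes if and only if the Weyl operator $D|_{S^+}$ has a zero mode, for every value of the cut-off.

**(3) Third Stage: removal of the cut-off**

Take $c=1$, and let $a_j$ be the coefficients (2.3) of ${\rm Tr}\,e^{-tK_+}$. Comparing (3.6) with the Mellin transform that defines $\det_\zeta$, we obtain
$$
\lim_{\tau\to+0}Z_\tau\,\exp\Big(\sum_{j<2n}\frac{a_j\,\tau^{j-2n}}{2n-j}-a_{2n}(\ln\tau+\gamma_E)\Big)={\det}_\zeta K_+
=e^{\,\ell[A]}\,\frac{\det_\zeta(D_0D|_{S^+})}{\det_\zeta(E|_{S^+})}. \tag{3.9}
$$
The finitely many eigenvalues with non-positive real part are treated separately, using $\phi(\tau\lambda)\sim e^{\gamma_E}\tau\lambda$. The second equality is the multiplicativity of Sec. 2(i), applied to $EK_+=D_0D$. The $a_j$ and $\ell$ are integrals of polynomials in $A$ and its derivatives.

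Thus, up to local counterterms, $Z_\tau$ tends to the standard Weyl determinant [6]. In the same way $K_+^\dagger K_+=D^2|_{S^+}$ shows that its modulus tends to the gauge invariant $\det_\zeta(D^2|_{S^+})^{1/2}$, up to local counterterms.

Under a gauge transformation, $\delta_\alpha D=i[\alpha,D]$ and $\delta_\alpha A=-d\alpha+i[\alpha,A]$. Hence $\delta_\alpha K_+=i(\epsilon\alpha\epsilon K_+-K_+\alpha)$. Since $\phi'/\phi=e^{-z}/z$, we get, wherever $Z_\tau\neq0$,
$$
\delta_\alpha\ln Z_\tau={\rm Tr}\big(\delta_\alpha K_+\,K_+^{-1}e^{-\tau K_+}\big)=-i\,{\rm Tr}\,\gamma_5\alpha\,e^{-\tau K}. \tag{3.10}
$$
For $c=1$, the regularized Jacobian is therefore the exact variation of the regularized determinant.

## 4 Chiral Anomaly in $2n$ Dimensions

### i) Vector vertex ($c=0$)

Here $X$ and $W$ are arbitrary and $M$ is fixed. Put $L=K-E$. From (3.4) and (2.9),
$$
L\sim\tfrac12\{D_0,V\}E^{-1}+\tfrac12(D_0-iM)\sum_{j\ge1}\binom{-1/2}{j}V^{(j)}E^{-1-2j}. \tag{4.1}
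$$
Define the forms $w_\mu=-i\theta_\nu\nabla_\mu A_\nu$ and $b=\theta_\mu w_\mu=-i\,dA$. The Getzler orders in (4.1) are as follows.

- $\{D_0,V\}=-i\gamma_\mu\gamma_\nu\nabla_\mu A_\nu-2iA_\mu\nabla_\mu$ has order two and model $b$.
- $V^{(1)}$ has order two and model $2w_\mu\pi_\mu$. The $F_W$ term of $\Delta$ contributes only at order one, because $A$ commutes with $F_W$ and $[\gamma_\mu\gamma_\nu,\gamma_\rho]$ is linear in the gamma matrices.
- Consequently $V^{(j)}$ has order at most $2j$, with model proportional to $w_\mu(R^{j-1})_{\mu\nu}\pi_\nu$.

So $L$ has Getzler order one, and its term proportional to $M$ has order $-1$.

Now expand $(\lambda-K)^{-1}$ in powers of $L$, move all functions of $\Delta$ to the right by (2.9), and integrate against $\lambda^{-z}$. This gives
$$
K^{-z}\sim E^{-z}+\sum z\,q(z)\,P\,E^{-z-m}, \tag{4.2}
$$
where each $q$ is a polynomial and each $P$ is a differential operator of Getzler order at most $m$. The factor $z$ appears because every term containing $L$ has at least two resolvents, and so carries a coefficient $\binom{-z}{j}$ with $j\ge1$.

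Truncate (4.2) far enough that the remainder is holomorphic and of trace class for ${\rm Re}\,z>-1$. The remainder vanishes at $z=0$, since $K^0=E^0=1$. By (2.7), ${\rm Tr}\,\gamma_5\alpha K^{-z}$ is then holomorphic for ${\rm Re}\,z>-1$, and its value at zero depends only on the models. In particular the heat trace contains no negative powers of $t$.

We evaluate the models with (2.8). Products containing two factors $\mathcal D$ vanish. A product containing one is linear in $\mathcal Dw_\mu(R^j)_{\mu\nu}\pi_\nu$. It contributes only for $j=0$, because $\mathcal D\pi_\nu$ produces $\theta_\nu$, which annihilates $R$. The form $b$ commutes with the model of $\Delta$. All further commutators with $\Delta$ can therefore be dropped, and we may use
$$
L\to\tfrac12\,b\,E^{-1}-\tfrac12\,\mathcal Dw_\mu\pi_\mu\,E^{-3}
$$
with $E$ treated as central. The term of order $m$ in $A$ in (4.2) becomes
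$$
\binom{-z}m2^{-m}\Big[\,b^mE^{-z-2m}-\sum_{j=0}^{m-1}b^j\,\mathcal Dw_\mu\pi_\mu\,b^{m-1-j}E^{-z-2m-2}\Big]. \tag{4.3}
$$

Let $C_m=C(\alpha b^m)=\int_XI\wedge{\rm tr}\,\alpha(-dA/2\pi)^m$. By (2.8), $\mathcal Dw_\mu\pi_\mu$ is replaced by $b/2$ in (2.6). For $m\ge1$, eqs. (2.7) and (4.3) give the contribution
$$
\lim_{z\to0}\binom{-z}m\frac{2^{-m}}z\Big[\frac2{(m-1)!}-\frac m{m!}\Big]C_m=\frac{(-1)^m}{2^m\,m!}\,C_m. \tag{4.4}
$$
The term $E^{-z}$ contributes $C_0$, by (2.6). Summing over $m$ and using (2.3), we find
$$
\boxed{\;{\rm Tr}\,\gamma_5\alpha\,e^{-tK}=\int_X\hat A(X)\;{\rm tr}\,e^{F_W/2\pi}\wedge{\rm tr}\big(\alpha\,e^{dA/4\pi}\big)+O(t\ln t)\qquad(c=0).\;} \tag{4.5}
$$

For flat QED this is $(1/2)^n$ times (2.2). It reproduces [1] for $n=1$ and [2, 3] for $n=2$, and it proves the rule for all $n$. In general it is not a multiple of (2.2): the commutator term of $F$ is absent, and the purely gravitational term keeps its full value.

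We now show that (4.5) is not a consistent anomaly when $n\ge2$. Take a flat torus, trivial $W$ and the group $U(2)$, and call the limit $\mathcal A(\alpha)$. Let $\beta(x)$ be proportional to the unit matrix. Then $[\alpha,\beta]=0$ and $\delta_\beta\,dA=0$, so the Wess–Zumino condition [18] requires $\delta_\alpha\mathcal A(\beta)=0$ for all $\beta$. This means that
$$
\delta_\alpha\,{\rm tr}\,(dA)^n=in\,{\rm tr}\big[(d\alpha\,A+A\,d\alpha)(dA)^{n-1}\big]
$$
must vanish at every point. At one point we may choose
$$
d\alpha=\sigma_1dx^1,\qquad A=\sigma_2dx^2,\qquad dA=\sigma_3\,dx^3dx^4+\sum_{j=3}^ndx^{2j-1}dx^{2j}.
$$
The variation is then $-4\,n!\,dx^1\cdots dx^{2n}\neq0$. So no functional of $A$ has (4.5) as its gauge variation, and no constant factor can cure this.

### ii) Chiral vertex ($c=1$)

Now $X$ is a flat torus with antiperiodic fermions, $W$ is trivial and $M=0$. On the full spinor space $\epsilon D$ and $D\epsilon$ are adjoint to each other. Hence (3.8) and (3.10) give
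$$
-\delta_\alpha\arg Z_\tau=\tfrac12\,{\rm Tr}\,\gamma_5\alpha\big(e^{-\tau\epsilon D}+e^{-\tau D\epsilon}\big). \tag{4.6}
$$

*The angular average.* Put $p_\mu=-i\partial_\mu$. A symbol is obtained by replacing $p$ by $k+p$, expanding in $p$ and $A$, and acting on the constant function. The coefficient $a_j$ comes from monomials with $j$ factors $p_\mu$ or $A_\mu$.

Because of $\gamma_5$, averaging over the direction of $k$ is the same as fixing $k$ along the first axis and averaging the fields over $O(2n)$ with weight $\det$. This average annihilates tensors with fewer than $2n$ indices, so (4.6) has a finite limit. On tensors with $2n$ indices it is total antisymmetrization.

Let $\langle T\rangle$ be the matrix-valued $2n$-form obtained from the monomials of degree $2n$ in $T$, by taking the spinor trace with $\gamma_5$ and applying $(2\pi)^{-2n}\int_{|k|=1}$. We use $\ln x=\int_0^\infty[(1+\lambda)^{-1}-(x+\lambda)^{-1}]d\lambda$ in (2.4). Since $\epsilon D+\lambda=\epsilon(D+\lambda\epsilon)$ and $D\epsilon+\lambda=(D+\lambda\epsilon)\epsilon$, the limit of (4.6) is $\int{\rm tr}\,\alpha\,\omega$, where
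$$
\omega=\frac12\int_0^\infty d\lambda\,\big\langle\{\epsilon,(D+\lambda\epsilon)^{-1}\}\big\rangle. \tag{4.7}
$$

Set $k=(1,0,\dots,0)$ and discard every monomial in which an index occurs twice. Then $|k+p|=1+p_1$. For $j\ge2$ the index $j$ occurs only together with $\gamma_j$, so we may replace $\gamma_j$ by $\theta_j=dx^j$, anticommuting with $\gamma_1$. Put
$$
e=\gamma_1+\sum_{j\ge2}\theta_jp_j,\qquad s=\frac1{1+\lambda},\qquad D_s=D_0+sV.
$$
Then
$$
\epsilon=D_0-p_1e,\qquad D+\lambda\epsilon=s^{-1}\big(D_s-(1-s)\,p_1e\big).
$$
Only the first order in $p_1e$ survives. In those terms the index 1 has been used, so $D_0$ becomes $e$ and $D_s^{-1}$ becomes $G=(e+sA)^{-1}$, where $A$ stands for $\sum_{j\ge2}\theta_jA_j$. Thus
$$
\omega=\frac12\int_0^1\frac{ds}s\Big\langle\{D_0,D_s^{-1}\}-\{p_1e,G\}+(1-s)\{e,G\,p_1e\,G\}\Big\rangle. \tag{4.8}
$$
Every nonzero monomial contains $sA$, so the integral converges at $s=0$.

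*The first term of (4.8).* By the trace property it contributes ${\rm res}(\gamma_5[\alpha,D_0]D_s^{-1})$. This is zero, because for every matrix-valued one-form $\xi$
$$
{\rm res}\big(\gamma_5\,\gamma_\mu\xi_\mu\,D_s^{-1}\big)=0. \tag{4.9}
$$
Indeed, the density multiplying $\xi_\mu$ is gauge covariant for the connection $sA$. It is therefore a polynomial in the field strength and its covariant derivatives, with $2n-1$ totally antisymmetric indices. As $2n-1$ is odd, each monomial contains a covariant derivative of the field strength. It vanishes by the Bianchi identity.

*The remaining terms.* Let $\mathsf d=-i\,d$, acting for the moment in $x^2,\dots,x^{2n}$, and let $\dot Y=[p_1,Y]$. For a form $Y$ of degree $|Y|$,
$$
e^2=1,\qquad eY-(-1)^{|Y|}Ye=\mathsf dY.
$$
These are the relations of a Fredholm module [19]. Every expression can be written as $Y_0+Y_1e$ with forms $Y_0,Y_1$. We denote the coefficient $Y_1$ by $[\,\cdot\,]_e$. On the constant function $e$ becomes $\gamma_1$, so only $Y_1$ contributes to the spinor trace.

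Put $F_s=s\,dA+is^2A^2$. Then $(e+sA)^2=1-iF_s$. With $Q=(1-iF_s)^{-1}$ we have $G=Q(e+sA)=(e+sA)Q$, and hence
$$
[G]_e=Q,\qquad [eG]_e=-sAQ,\qquad [Ge\dot G]_e=Q\dot Q-s^2QA\,(AQ)^{\cdot}.
$$
The last formula follows from the first two and $Ge=Q+sQAe$. For an odd element $T$, the relations also give $[\{e,T\}]_e=\mathsf d[T]_e$.

Move $p_1$ to the right, where it annihilates the constant function. The last two terms of (4.8) then have the coefficient
$$
Y_1=s\,(AQ)^{\cdot}+(1-s)\,\mathsf d\big(Q\dot Q-s^2QA\,(AQ)^{\cdot}\big). \tag{4.10}
$$
This form is odd, so $Y_1\gamma_1=-\gamma_1Y_1$. Total antisymmetrization replaces $\gamma_1\,Y\dot Y'Y''$ by $\frac1{2n}(-1)^{|Y|}\,Y(\mathsf dY')Y''$, where all forms are now $2n$-dimensional. Passing $\gamma_1$ through an outer $\mathsf d$ gives one more sign. The area of the sphere, the factor $1/2n$ and the spinor trace combine to
$$
\frac{2}{(4\pi)^n(n-1)!}\cdot\frac1{2n}\cdot(-2i)^n=\frac{(-i)^n}{(2\pi)^n\,n!}\equiv\mathcal N.
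$$
Therefore
$$
\omega=\frac{\mathcal N}2\int_0^1\frac{ds}s\;\mathsf d\Big\{-sAQ+(1-s)\big[Q\,\mathsf dQ+s^2QA\,\mathsf d(AQ)\big]\Big\}, \tag{4.11}
$$
where the part of degree $2n$ is understood.

To simplify (4.11) we use
$$
\mathsf dQ=s(QA-AQ),\qquad \mathsf d(AQ)=s^{-1}(1-Q)-sAQA,\qquad s\,\partial_sQ=Q^2-Q-s^2QA^2Q.
$$
The first identity says that $Q$ commutes with $e+sA$. The other two follow from it and from $Q^{-1}=1+s\,\mathsf dA+s^2A^2$. Together they give
$$
Q\,\mathsf dQ+s^2QA\,\mathsf d(AQ)=s\big[2QA+s(\partial_sQ)A-2QAQ\big]. \tag{4.12}
$$
The first identity also shows that $\mathsf d(AQ)=\mathsf d(QA)$. After an integration by parts in $s$, the coefficient of $\mathsf d(QA)$ in (4.11) is proportional to $-1+2(1-s)-(1-2s)=0$. What remains is
$$
\omega=-\mathcal N\int_0^1ds\,(1-s)\,\mathsf d(QAQ).
$$
Inserting $Q=\sum_j(iF_s)^j$, we arrive at
$$
\boxed{\;-\lim_{\tau\to+0}\delta_\alpha\arg Z_\tau=\frac1{(2\pi)^n\,n!}\int_X\int_0^1ds\,(1-s)\sum_{j=0}^{n-1}{\rm tr}\big[\alpha\;d\big(F_s^{\,j}A\,F_s^{\,n-1-j}\big)\big].\;} \tag{4.13}
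$$
This is the consistent anomaly in the form given by the descent equations [8], with its normalization. For $n=2$ it is Bardeen's expression
$$
\frac1{24\pi^2}\int{\rm tr}\,\alpha\,d\big(A\,dA+\tfrac i2A^3\big).
$$
For Abelian fields it is $1/(n+1)$ times (2.2).

## 5 Weyl Anomaly

We stay on the flat torus with $M=0$, and take an Abelian field $A=\sum_qA_qe^{iqx}$ and arbitrary $c$. The integrated Weyl anomaly is the constant term $a_{2n}(1)$ of ${\rm Tr}\,e^{-tK}$. It is twice the coefficient of $\ln\tau$ in $\ln Z_\tau$.

By (2.5), its part quadratic in $A$ is $\mathcal W_c=\frac12{\rm res}(E^{-1}L)^2$. Insert (3.5) and use the trace property. The term proportional to ${\rm res}\,\gamma_5(D_0^{-1}V)^2$ vanishes by (4.9), and we obtain
$$
\mathcal W_c=\frac{1+c^2}4\,{\rm res}(D_0^{-1}V)^2+\frac{1-c^2}4\,{\rm res}(E^{-1}V)^2. \tag{5.1}
$$
The ordinary Weyl anomaly is the constant term of ${\rm Tr}\,e^{-tD^2}$. The argument that gave (2.5) shows that its variation is $-{\rm res}(D^{-1}\delta D)$. Its quadratic part is therefore $\frac12{\rm res}(D_0^{-1}V)^2$.

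Each residue is the coefficient of the logarithmic divergence of a one-loop integral, so the loop momentum may be shifted. Put $l=k+xq$ and $\mu=x(1-x)q^2$, and let $A_q^L$ and $A_q^T$ be the longitudinal and transverse parts of $A_q$. With a Feynman parameter $x$, the integrands for $(D_0^{-1}V)^2$ and $(E^{-1}V)^2$ are respectively
$$
2^n\int_0^1dx\,\frac{(\frac1n-1)\,l^2|A_q|^2-\mu\,(2|A_q^L|^2-|A_q|^2)}{(l^2+\mu)^2},
\qquad
\frac{2^n}\pi\int_0^1\frac{dx}{\sqrt{x(1-x)}}\,\frac{|A_q|^2}{l^2+\mu}.
$$
We take the coefficient of $|l|^{-2n}$. With $\kappa=2\,{\rm Vol}(X)/\big((2\pi)^n(n-1)!\big)$ and Euler's beta function $B$,
$$
{\rm res}(D_0^{-1}V)^2=-2(n-1)\,B(n,n)\;\kappa\sum_q(-q^2)^{n-1}|A_q^T|^2, \tag{5.2}
$$
$$
{\rm res}(E^{-1}V)^2=\frac1\pi\,B\big(n-\tfrac12,n-\tfrac12\big)\;\kappa\sum_q(-q^2)^{n-1}|A_q|^2. \tag{5.3}
$$

The expression (5.3) is nonzero on pure gauge fields, for every $n$. Gauge invariance thus forces $c^2=1$. Conversely, for $c=\pm1$, eqs. (2.5) and (4.9) give $\delta a_{2n}(1)=-{\rm res}(D^{-1}\delta D)$. The anomaly then equals the ordinary one to all orders in $A$, since both vanish at $A=0$. Hence **the integrated Weyl anomaly is gauge invariant if and only if $c=\pm1$.**

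For the original prescription we find
$$
\mathcal W_0=\frac1{4\pi}\int A_\mu A_\mu\quad(n=1),
$$
$$
\mathcal W_0=\frac5{16}\cdot\frac1{24\pi^2}\int F_{\mu\nu}F_{\mu\nu}-\frac1{64\pi^2}\int(\partial_\mu A_\mu)^2\quad(n=2). \tag{5.4}
$$
The ordinary values are $0$ and $\frac1{24\pi^2}\int F_{\mu\nu}F_{\mu\nu}$. For $n=1$ the Jacobian $2\mathcal W_0$ agrees with the Feynman path value computed in [3]. For $n=2$, eq. (5.4) disagrees with the ratio $1/4$ reported there.

The loss of gauge invariance can also be seen directly. For constant $A$ and $c=0$ we have $K=|p|+p\cdot A/|p|$. By (2.4), $a_{2n}(1)$ is a positive multiple of $\int_{|k|=1}(k\cdot A)^{2n}$. This is nonzero even when the constant field is a nonzero pure gauge on the torus.

## 6 Conclusion

We have evaluated the Feynman path of [1] in every even dimension. The factors for flat QED have a simple meaning. Consider the index density of the connection $sA$, with $0\le s\le1$. The covariant anomaly is its value at $s=1$, the consistent anomaly is its average over $s$, and the anomaly (4.5) is its value at $s=1/2$. The midpoint value of $s^n$ equals its average only for $n=1$. This is why the two-dimensional calculation suggested a chiral theory.

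The same point can be seen in the operators. By (3.5), the original prescription keeps only the Hermitian part of $\epsilon D$, and so loses the phase. The vertex $\gamma_\mu A_\mu(1+\gamma_5)$, which is twice the usual chiral vertex, restores the missing part. The propagators, the half line and the fixed direction of [1] are unchanged.

The Weyl determinant and the polynomial in (4.13) are known from other constructions [6–10]. What is new here is that a directed regularization produces them in all even dimensions, together with the local formula (4.5) and the Weyl anomaly (5.1)–(5.3).

The scope of the results is as follows.

1. Eq. (4.5) holds on every closed spin manifold of even dimension.
2. Eqs. (3.7)–(3.10) hold whenever $D_0$ is invertible, and so concern the sector of index zero.
3. Eq. (4.13) and the results of Sec. 5 are derived on the flat torus.

The gauge field is external throughout.

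## References

[1] S. Ichinose, *Temperature in fermion systems and the chiral fermion determinant*, hep-th/9811094.

[2] S. Ichinose, *New regularization using domain wall*, hep-th/9908156.

[3] S. Ichinose, *Renormalization using domain wall regularization*, hep-th/9911079.

[4] C. G. Callan and J. A. Harvey, Nucl. Phys. B250 (1985) 427; D. B. Kaplan, Phys. Lett. B288 (1992) 342.

[5] R. Narayanan and H. Neuberger, hep-lat/9307006; hep-th/9411108.

[6] L. Alvarez-Gaumé and P. Ginsparg, Nucl. Phys. B243 (1984) 449; M. F. Atiyah and I. M. Singer, Proc. Natl. Acad. Sci. USA 81 (1984) 2597.

[7] L. Alvarez-Gaumé, S. Della Pietra and V. Della Pietra, Phys. Lett. B166 (1986) 177; E. Witten and K. Yonekura, arXiv:1909.08775.

[8] B. Zumino, Y.-S. Wu and A. Zee, Nucl. Phys. B239 (1984) 477.

[9] H. Leutwyler, Phys. Lett. B152 (1985) 78.

[10] E. Langmann and J. Mickelsson, hep-th/9412129; D. Perrot, hep-th/0603209.

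[11] R. T. Seeley, Proc. Symp. Pure Math. 10 (1967) 288; G. Grubb and R. T. Seeley, Invent. Math. 121 (1995) 481.

[12] M. Wodzicki, Lecture Notes in Math. 1289 (1987) 320; S. Paycha and S. Scott, Geom. Funct. Anal. 17 (2007) 491.

[13] M. Kontsevich and S. Vishik, hep-th/9404046; K. Okikiolu, Duke Math. J. 79 (1995) 723.

[14] E. Getzler, Topology 25 (1986) 111; R. Ponge, math/0211333, Sec. 2.

[15] A. Connes and H. Moscovici, Geom. Funct. Anal. 5 (1995) 174.

[16] G. E. Brown and D. G. Ravenhall, Proc. Roy. Soc. A208 (1951) 552.

[17] K. Fujikawa, Phys. Rev. Lett. 42 (1979) 1195.

[18] J. Wess and B. Zumino, Phys. Lett. B37 (1971) 95.

[19] A. Connes, Publ. Math. IHÉS 62 (1985) 41.
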